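# Lorenz-like chaos in the untruncated trajectory equation of a one-dimensional wave-particle entity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The integro-differential equation of a one-dimensional walking droplet is known to reduce to a finite Lorenz-like system when the wave form gradient solves a linear ordinary differential equation (ODE) with constant coefficients. For the Bessel wave form of the physical droplet, the evidence for Lorenz-like chaos has come from simulations and truncations. We prove that the known condition is also necessary for an exact reduction, so no spatially decaying wave form has one. We then prove Lorenz-like chaos without any reduction, for a class of wave forms that includes the Bessel function. At small inertia $\kappa$ and large wave forcing $\beta$, the full equation carries a full shift whose number of symbols is proportional to $\beta$. For the Bessel wave form this holds at large $\beta$ for every value of $\kappa\beta$ above $0.621$, outside a discrete set. Every sequence of left and right steps is then performed by some solution. In contrast, no solution reverses direction twice when $\kappa\beta\le0.56(1-\kappa)^2$. The proofs are analytic.

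> A droplet bouncing on a vibrated bath is pushed by the waves left by its earlier impacts. If those waves are idealized as sinusoids, its velocity obeys the Lorenz equations. Real waves decay with distance, and we show that finitely many ODEs can then no longer store their memory. The chaos nevertheless survives. The droplet falls into a wave trough, oscillates there while its own waves turn the trough into a crest, and slides off again. We prove that the numbers of reversals at successive stops can be prescribed freely within a wide range.

## I. INTRODUCTION

A droplet on a vertically vibrated bath can propel itself on the waves that it generates [1]. Oza *et al.* [2] modeled its horizontal motion by an integro-differential equation in which each wave has the shape $J_0$ and fades exponentially in time. Chaotic motion is central to the quantum-like statistics observed in this system [3].

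For a sinusoidal wave form in one dimension, Durey [4] and Valani *et al.* [5] connected the model to the Lorenz equations [6]. Valani [7] obtained exact finite Lorenz-like systems whenever the wave form gradient solves a constant coefficient linear ODE. This class includes polynomials and finite Fourier sums. For $J_0$, Ref. [7] gives two truncations and compares them numerically with the full equation. Later studies that use an exact reduction have mostly kept the sinusoid [8, 9].

For the full Bessel equation, Durey *et al.* [10] analyzed the instability of steady walking and found random-walk-like motion numerically. Blitstein *et al.* [11] gave an asymptotic account of its speed oscillations. The authors of Ref. [5] expected the phase-space structures of the Lorenz system to persist for this wave form. Chaos has been proved for the Lorenz ODEs [12–14], but we know of no proof for the Bessel trajectory equation.

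This paper gives such a proof, and shows that no exact finite reduction could have supplied it. The closest precedent for the mechanism is the work of Fowler and McGuinness [15]. They used formal matched asymptotics to derive a return map with many cusps for the Lorenz equations at large Rayleigh and Prandtl numbers. We work in the corresponding limit, rigorously and with an infinite-dimensional wave field. Coding orbits by counting oscillations goes back to Hastings and Troy [12] and Chen [13]. Our final fixed-point step is in the spirit of covering relations [16].

Section II recalls the model, and Sec. III determines which wave forms have an exact finite reduction. Section IV states the main theorem. It is applied to the Bessel wave form in Sec. V and to other wave forms in Sec. VI. We conclude in Sec. VII. The longer proofs are in Appendices A and B.

## II. THE TRAJECTORY EQUATION OF THE WAVE-PARTICLE ENTITY

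A particle with position $x_d$ and velocity $v=\dot x_d$ emits waves with a smooth profile $W$. Its dimensionless equation of motion is [2, 7]

$$\kappa\ddot x_d+\dot x_d=-\beta\,\partial_xh(x_d,t)+\mathcal F,\qquad h(x,t)=\int_{-\infty}^tW(x-x_d(s))\,e^{-(t-s)}ds. \tag{1}$$

Here $\kappa>0$ measures inertia, $\beta>0$ measures wave forcing, and $\mathcal F$ is an external force. Put $f=-W'$ and

$$M_n(t)=\int_{-\infty}^tf^{(n)}(x_d(t)-x_d(s))\,e^{-(t-s)}ds .$$

Equation (1) then gives the infinite Lorenz-like hierarchy of Ref. [7],

$$\kappa\dot v=\beta M_0-v+\mathcal F,\qquad \dot M_n=-M_n+f^{(n)}(0)+vM_{n+1}. \tag{2}$$

## III. WAVE FORMS WITH AN EXACT FINITE SYSTEM OF ODEs

We first ask whether other variables, possibly nonlinear ones, could close Eq. (2) for more wave forms.

A *closure of order $d$* consists of a locally Lipschitz map $G:\mathbb R^d\times\mathbb R\to\mathbb R^d$, a function $Y:\mathbb R^d\to\mathbb R$ and a point $z_0\in\mathbb R^d$ with the following property. For every smooth trajectory that is at rest for $t\le0$, the solution of

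$$\dot z=G(z,v),\qquad z(0)=z_0,$$

exists for $t\ge0$ and satisfies $M_0(t)=Y(z(t))$. Each such trajectory is produced by some $\mathcal F(t)$. A closure is therefore a reduction that is valid for all external forces, as those of Ref. [7] are.

**Theorem 1.** *A smooth nonconstant $f$ has a closure if and only if it solves a homogeneous linear ODE with constant coefficients. The least possible order is $\dim\operatorname{span}\{f',f'',\dots\}$.*

This is a spatial counterpart of the known criterion for reducing delay equations to ODEs [17]. Sufficiency is due to Ref. [7].

*Proof.* If the span has finite dimension $d$, then $f^{(d+1)}=\sum_{j=1}^dc_jf^{(j)}$. Integrating once gives $M_d=c_0+\sum_{j=1}^dc_jM_{j-1}$. Hence Eq. (2) closes on $M_0,\dots,M_{d-1}$.

Conversely, suppose that $f',\dots,f^{(m)}$ are independent and that a closure of order $d<m$ exists. The translates $f'(\cdot-a)$ with $1<a<2$ span a space of dimension at least $m$. Indeed, if this space is finite-dimensional, differentiation in $a$ shows that it contains $f^{(j)}(\cdot-a)$ for all $j\ge1$. So there are $a_1,\dots,a_m\in(1,2)$ and $y_1,\dots,y_m\in\mathbb R$ with $\det[f'(y_i-a_j)]\ne0$.

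Take a smooth trajectory $x^0$ that is at rest for $t\le0$ and equals $t$ on $[1,3]$. For $p\in\mathbb R^m$ let $x^p=x^0+\sum_jp_j\phi_j$, where $\phi_j$ is a smooth bump of unit integral concentrated near $a_j$. Define

$$I_i(p)=\int_{-\infty}^3f(y_i-x^p(s))\,e^s\,ds .$$

For narrow bumps the Jacobian of $(I_1,\dots,I_m)$ at $p=0$ is invertible, so this map is injective near $0$.

The map $p\mapsto z(3)\in\mathbb R^d$ is continuous. By invariance of domain it is not injective on any neighborhood of $0$. Thus some $p$ and $\tilde p$ give the same $z(3)$, although $I_i(p)\ne I_i(\tilde p)$ for some $i$. Continue both trajectories beyond $t=3$ by one smooth path with $x_d(4)=y_i$. The two values of $z(4)$ agree, while those of $M_0(4)$ differ by $e^{-4}[I_i(p)-I_i(\tilde p)]$. This is a contradiction. ∎

A nonzero solution of a constant coefficient linear ODE cannot tend to zero at both $+\infty$ and $-\infty$. Hence no wave form with a nonzero decaying gradient has a closure. In particular, $J_0$ has none.

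## IV. FROM THE INTEGRO-DIFFERENTIAL EQUATION TO SYMBOLIC DYNAMICS

From now on $\mathcal F=0$. We assume that $W$ is even, that $W$ and its first four derivatives are bounded, and that

$$c=-W''(0)>0 .$$

A *solution* of Eq. (1) means one defined for all $t\in\mathbb R$ with bounded velocity. Equation (1) bounds $v$ and $\dot v$ uniformly over all solutions. The velocity functions therefore form a compact space under locally uniform convergence. The *entropy* of Eq. (1) is the topological entropy of time translation on this space.

### A. Fast particle and slow wave field

Set

$$\gamma=(\kappa\beta)^{-1/2},\qquad \varepsilon=(\kappa/\beta)^{1/2}=\frac1{\gamma\beta},\qquad \tau=t/\varepsilon .$$

Writing $x(\tau)=x_d(t)$, we obtain

$$x''+\gamma x'=-\partial_xh(x,\tau),\qquad \partial_\tau h=\varepsilon\,[W(\cdot-x)-h]. \tag{3}$$

Let $u=x'$, and let $H(\tau)=\partial_x^2h(x(\tau),\tau)$ be the curvature under the particle. Differentiating Eq. (3) and using $W'(0)=0$ gives

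$$u''+\Gamma u'+ku=0,\qquad \Gamma=\gamma+\varepsilon,\quad k(\tau)=H(\tau)+\varepsilon\gamma . \tag{4}$$

This identity appears, in other variables, in Ref. [5]. It shows that all zeros of $u$ are simple unless $u\equiv0$. It also gives a necessary condition for repeated reversals.

**Proposition 1.** *If $4\kappa\beta\sup W''\le(1-\kappa)^2$, the velocity of a nonstationary solution has at most one zero.*

*Proof.* The function $y=e^{\Gamma\tau/2}u$ satisfies $y''=(\Gamma^2/4-k)y$. Since $H$ is an average of values of $W''$,

$$\frac{\Gamma^2}4-k=\frac{(1-\kappa)^2}{4\kappa\beta}-H\ge0 .$$

A nonzero solution of such an equation has at most one zero. ∎

### B. The main theorem

When $\varepsilon=0$, a particle leaving a long rest moves in the frozen potential $W$. For $\gamma_0>0$, let $q$ be the unstable separatrix defined by

$$q''+\gamma_0q'+W'(q)=0,\qquad q\to0^+\ \text{ as }\tau\to-\infty . \tag{5}$$

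We call $\gamma_0$ *admissible* if, as $\tau\to+\infty$, $q$ converges to a point $\ell$ with

$$K:=W''(\ell)>\gamma_0^2/4 .$$

In words, the particle settles in an underdamped trough. We also define

$$D=W''(2\ell)-K-\frac{W'''(\ell)\,W'(2\ell)}{K}. \tag{6}$$

**Theorem 2.** *Let $\gamma_0$ be admissible and let $\alpha>0$. There are constants $0<T_1<T_2$ and $0<A_1<A_2$ such that the following holds whenever $\beta$ is sufficiently large and $\kappa\beta$ is sufficiently close to $\gamma_0^{-2}$.*

*Let $\mathcal N$ be the set of all integers in $[A_1\beta,A_2\beta]$ if $D<0$, and the set of odd integers in that interval otherwise. For every sequence $(n_j)\in\mathcal N^{\mathbb Z}$ there are a solution of Eq. (1) and times $t_j$ such that, for all $j$:*

1. *$T_1\le t_{j+1}-t_j\le T_2$;*
2. *$v(t_j)\ne0$, and $v$ has exactly $n_j$ zeros in $(t_j,t_{j+1})$;*
3. *$|x_d(t_{j+1})-x_d(t_j)-\ell\operatorname{sgn}v(t_j)|\le\alpha$.*

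*If $(n_j)$ is periodic, $v$ can be chosen periodic. The entropy of Eq. (1) is at least*

$$\frac{\log\#\mathcal N}{T_2}=\frac{\log\beta}{T_2}+O(1).$$

The direction of successive steps obeys $\operatorname{sgn}v(t_{j+1})=(-1)^{n_j}\operatorname{sgn}v(t_j)$. When $D<0$, every sequence of left and right steps therefore occurs.

Appendix A contains the proof, which rests on the following mechanism. While the particle sits in a trough, its own waves slowly change the curvature there from about $K$ toward $-c$. It reverses direction a number of times proportional to $\beta$, with a coefficient that depends on the initial curvature. It then leaves after a delayed loss of stability [18].

The phase of the last oscillation controls the delay. The delay controls how much of the old wave field survives, and hence the curvature of the next trough. A fixed small change in that curvature changes the next count by an amount proportional to $\beta$. This is the stretching that produces the shift.

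## V. BESSEL WAVE FORM

The first minimum of $J_0$ lies at $\ell_1=3.8317\ldots$, where $J_0''(\ell_1)=|J_0(\ell_1)|=0.4027\ldots$. Put

$$\mu_*=\frac1{4|J_0(\ell_1)|}=0.6207\ldots$$

**Theorem 3.** *Let $W=J_0$. There is a set $\mathcal X\subset(11,\infty)$ with no finite accumulation point such that, for every $\mu>\mu_*$ outside $\mathcal X$, the value $\gamma_0=\mu^{-1/2}$ is admissible and $D<0$. If $\mu\le11$, then $\ell=\ell_1$.*

The proof is in Appendix B. For $\kappa\beta$ near any such $\mu$ and large $\beta$, the untruncated Bessel equation thus has positive entropy and infinitely many solutions with periodic velocity. It also realizes every left-right walk.

The threshold $\mu_*$ is within about ten percent of the best possible. We have

$$J_0''=\tfrac12(J_2-J_0)\le\tfrac12(0.4866+0.4028)<0.445 .$$

By Proposition 1, no solution reverses twice if $\kappa\beta\le0.56(1-\kappa)^2$.

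## VI. OTHER WAVE FORMS

### A. Sinusoidal wave form

For $W=\cos x$, loss of energy confines $q$ to $(0,2\pi)$. Hence $\ell=\pi$, $K=1$ and $D=-2$, and Theorem 2 applies at every value $\kappa\beta>1/4$. Proposition 1 shows that this threshold is sharp as $\beta\to\infty$. Equation (1) is here the Lorenz system with $\sigma=1/\kappa$, $r=\beta$ and $b=1$, in the limit studied formally in Ref. [15].

### B. Wave forms with a decaying envelope

The separatrix (5) depends continuously on $W$, and in the admissible case it ends at a sink. Admissibility and the inequality $D<0$ therefore persist when $W$ is changed slightly in $C^3$ on a large bounded interval.

In particular, fix a value of $\gamma_0$ covered above. Theorem 2 then applies with $D<0$ to $J_0(x)e^{-(x/l)^2}$ or $\cos(x)e^{-(x/l)^2}$, respectively, for all large $l$. By Theorem 1, neither wave form has a finite closure.

## VII. CONCLUSIONS

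The wave forms found in Ref. [7] are the only ones whose memory force is described exactly by finitely many ODEs. Lorenz-like chaos extends well beyond them. It occurs at large $\beta$ whenever a particle sliding off its own wave is caught in an underdamped trough. We have verified this condition for the Bessel wave form, on an open unbounded region of the $(\kappa,\beta)$ plane.

The result has two limitations. The lower bound on $\beta$ is not explicit. We cover the curve $\kappa\beta=8$ through the example simulated in Ref. [7], but we do not certify its point $\beta=80$. Also, the chaotic set that we construct is not shown to be attracting. Whether the Bessel equation has a chaotic attractor is not decided here.

## APPENDIX A: PROOF OF THEOREM 2

For a function $g$ on $\mathbb R$, let $\|g\|$ be the largest of $\sup|g|$, $\sup|g'|$, $\sup|g''|$ and the Lipschitz constant of $g''$. Put $B=1+\max_{j\le4}\sup|W^{(j)}|$. Then

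$$\|W(\cdot-x)-W(\cdot-y)\|\le B|x-y| .$$

The constants $C$, and those in $O(\cdot)$, depend only on $W$ and $\gamma_0$. The pair $(\varepsilon,\gamma)$ is always taken close enough to $(0,\gamma_0)$. The symbol $o(1)$ refers to the limit $(\varepsilon,\gamma)\to(0,\gamma_0)$, and is uniform in the initial field $g$ introduced below.

### 1. Choice of constants

All fields below satisfy $\|h\|\le B$. Thus $|H|\le B$, and Eq. (3) gives $|H'+\varepsilon(H+c)|\le B|u|$ almost everywhere. Set

$$R^2=u^2+u'^2,\qquad V=u'^2+(u'+\Gamma u)^2+2ku^2 .$$

Since $V=2(u'+\Gamma u/2)^2+(\Gamma^2/2+2k)u^2$, it is uniformly comparable to $R^2$ when $k\ge-\gamma_0^2/8$. By Eq. (4),

$$V'=-2\Gamma(u'^2+ku^2)+2H'u^2 .$$

If $k\ge-c/2$, then $H+c\ge0$ and so $H'\le B|u|$. Hence there are $C_0,\omega>0$ such that, for every $0<\nu\le\min(c/2,\gamma_0^2/8,K)$,

$$\frac{V'}V\le C_0|u|-\omega\quad\text{if }k\ge\frac K4,\qquad \frac{V'}V\le C_0|u|+C_0\nu\quad\text{if }k\ge-\nu . \tag{A1}$$

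A particle resting at a point of initial curvature $s$ sees the curvature

$$\bar H(t;s)=(s+c)e^{-t}-c .$$

Define $t_a<t_b$ by $\bar H(t_a;K)=K/2$ and $\bar H(t_b;K)=-c/2$. Fix $\nu$ as above with $C_0\nu t_b\le\omega t_a/4$. Define $t_*\in(t_a,t_b)$, $\tau_*$, $\Delta$ and $\lambda>0$ by

$$\bar H(t_*;K)=-\frac\nu2,\qquad\tau_*=\frac{t_*}\varepsilon,\qquad\Delta=\frac\nu{16B},\qquad\lambda^2+2\gamma_0\lambda=\frac\nu4 .$$

Fix $\eta\in(0,\lambda\Delta/2]$ so small that $q'$ reaches $\eta$ before it first vanishes. Shift time so that $q'=\eta$ for the first time at $\tau=0$, and put $\xi=q(0)$. Decreasing $\eta$ if necessary, we may assume $\xi\le\alpha/4$.

### 2. Launching the particle

For $0<\rho\le1$, let

$$L_\rho=\{g:\|g-W(\xi+\cdot)\|\le\rho\}.$$

With the topology of locally uniform $C^2$ convergence, this is a compact, convex, metrizable set. A *launch* from $g\in L_\rho$ is the solution of Eq. (3) with $x(0)=0$, $u(0)=\eta$ and $h(\cdot,0)=g$. Its field is

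$$h(\cdot,\tau)=e^{-\varepsilon\tau}g+\varepsilon\int_0^\tau e^{-\varepsilon(\tau-s)}W(\cdot-x(s))\,ds, \tag{A2}$$

so $\|h\|\le B$. The equation for $x$ is a Volterra equation with globally Lipschitz nonlinearity. Its solution is global, unique and continuous in $g$.

For small $\rho$, each $g\in L_\rho$ has a unique critical point $a=a(g)$ in a fixed neighborhood of $\ell-\xi$, and $a=\ell-\xi+O(\rho)$. The curvature

$$\mathcal K(g)=g''(a)=K+O(\rho)$$

is continuous in $g$. We take $\rho$ so small that $|\mathcal K-K|\le\nu/16$.

Let $\bar x$ solve $\bar x''+\gamma_0\bar x'=-g'(\bar x)$ with the same initial data as $x$. For $g=W(\xi+\cdot)$ we have $\bar x=q-\xi\to\ell-\xi$. The equilibria $a(g)$ are exponentially stable, with rate and local basin uniform in $g$. By continuous dependence on a finite time interval, $(\bar x,\bar x')\to(a,0)$ uniformly on $L_\rho$ if $\rho$ is small. We write $L=L_\rho$.

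Fix $S_0$ such that $|\bar x'|\le\eta/2$ for all $\tau\ge S_0$ and $g\in L$. Define the *exit time* by

$$\tau_e=\inf\{\tau\ge S_0:|u(\tau)|=\eta\},\qquad T(g)=\varepsilon\tau_e\in(0,\infty].$$

When $T<\infty$, let $N(g)$ be the number of zeros of $u$ in $(0,\tau_e)$.

Write $u=R\sin\theta$ and $u'=R\cos\theta$, with $\theta(0)\in(0,\pi)$. Equation (4) gives $|R'|\le CR$ and

$$\theta'=\cos^2\theta+\Gamma\sin\theta\cos\theta+k\sin^2\theta .$$

Thus $\theta$ crosses multiples of $\pi$ only upward, and $u$ has $\lfloor\theta(\tau)/\pi\rfloor$ zeros in $(0,\tau]$. The angle $\theta_*(g)=\theta(\tau_*)$ is continuous on $L$.

Finally, Eq. (A2) gives, for any fixed $S$ and all $\tau\ge S$,

$$|H(\tau)-\bar H(\varepsilon\tau;\mathcal K(g))|\le2B\max_{[S,\tau]}|x-a|+2B\varepsilon S . \tag{A3}$$

In particular,

$$|k(\tau)-\bar H(\varepsilon\tau;K)|\le\nu/4\quad\text{as long as }|x-a|\le\Delta\text{ on }[S,\tau]. \tag{A4}$$

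### 3. Oscillation in the trough

**Lemma 1.** *We have $\tau_e>\tau_*$ and*

$$|x(\tau_*)-a|+R(\tau_*)+\varepsilon\int_0^{\tau_*}|x-a|\,d\tau=o(1). \tag{A5}$$

*Moreover,*

$$\varepsilon\theta_*(g)=\Phi(\mathcal K(g))+o(1),\qquad\Phi(s)=\int_0^{t_*}\Big(\bar H(t;s)-\frac{\gamma_0^2}4\Big)_+^{1/2}dt. \tag{A6}$$

*Proof.* Given a small $\zeta>0$, choose $S\ge S_0$ with $|\bar x(S)-a|+|\bar x'(S)|\le\zeta$ for all $g\in L$. On $[0,S]$, Gronwall's inequality gives $(x,u)=(\bar x,\bar x')+o(1)$. Hence $|u|<\eta$ on $[S_0,S]$, $|x(S)-a|\le2\zeta\le\Delta/2$ and $R(S)\le C\zeta$.

Consider times $\tau\in[S,\tau_*]$ for which $\int_S^\tau|u|\le\Delta/2$. By Eq. (A4), $k\ge K/4$ until time $t_a/\varepsilon$, and $k\ge-\nu$ afterward. Equation (A1) gives

$$\log\frac{V(\tau)}{V(S)}\le C-\omega\big[\min(\tau,t_a/\varepsilon)-S\big]+C_0\nu\,(\tau-t_a/\varepsilon)_+ .$$

We may assume $S\le t_a/(2\varepsilon)$. By the choice of $\nu$, the right side is then at most $C-2\omega_1(\tau-S)$, where $\omega_1=\omega t_a/(8t_b)$. Therefore

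$$R(\tau)\le C\zeta e^{-\omega_1(\tau-S)},\qquad\int_S^\tau|u|\le C\zeta .$$

For small $\zeta$ the last bound is less than $\Delta/2$, so by continuity these estimates hold on all of $[S,\tau_*]$. There $|u|<\eta$ and $|x-a|\le C\zeta$. Since $\zeta$ is arbitrary, Eq. (A5) follows.

The function $y=e^{\Gamma\tau/2}u$ has the same zeros as $u$ and solves $y''+Qy=0$, with $Q=k-\Gamma^2/4$. By Eq. (A3), on $[S,\tau_*]$,

$$Q=\bar H(\varepsilon\tau;\mathcal K(g))-\gamma_0^2/4+O(\zeta)+o(1).$$

By Sturm comparison, the number of zeros in an interval of length $\Lambda$ lies between $\Lambda(\min Q)_+^{1/2}/\pi-1$ and $\Lambda(\max Q)_+^{1/2}/\pi+1$. Apply this to $m$ equal parts of $[S,\tau_*]$, noting that $\theta$ changes by at most $CS$ on $[0,S]$. Up to $o(1)$, this places $\varepsilon\theta_*$ between the lower and upper Riemann sums of $Q_+^{1/2}$ in the variable $t=\varepsilon\tau$. Letting $m\to\infty$ and $\zeta\to0$ after the limit in $(\varepsilon,\gamma)$ proves Eq. (A6). ∎

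### 4. Departure from the crest

**Lemma 2.**

*(a) If $\tau_e<\infty$, then $uu'>0$ at $\tau_e$. Uniformly on $[\tau_*,\tau_e]$,*

$$|u|\le\eta e^{-\lambda(\tau_e-\tau)}+o(1),\qquad|x-a|\le\frac\eta\lambda e^{-\lambda(\tau_e-\tau)}+o(1). \tag{A7}$$

*(b) The function $T:L\to(0,\infty]$ is continuous, and $N$ is locally constant where $T<\infty$.*

*(c) There is a constant $T_0$ such that $\theta_*(g)=(m+\frac12)\pi$, with $m$ an integer, implies $T(g)\le T_0$ and $N(g)=m$.*

*Proof.* Take $S$ from the preceding proof, for one fixed small $\zeta$. Let $\tau_1\in(\tau_*,\tau_e]$ be finite, and suppose that $|x-a|\le\Delta$ on $[S,\tau_1]$. By Eq. (A4), $k\le-\nu/4$ on $[\tau_*,\tau_1]$. Since $\Gamma\le2\gamma_0$, the functions $\varphi=e^{\pm\lambda\tau}$ satisfy $\varphi''+\Gamma\varphi'+k\varphi\le0$ there. The maximum principle gives

$$|u(\tau)|\le|u(\tau_*)|e^{-\lambda(\tau-\tau_*)}+\eta e^{-\lambda(\tau_1-\tau)}.$$

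Integrating and using Eq. (A5), we obtain $|x-a|\le\eta/\lambda+o(1)<\Delta$. By continuity, the supposition holds for every finite $\tau_1\le\tau_e$. Taking $\tau_1=\tau_e$ gives Eq. (A7).

Between $\tau_*$ and $\tau_e$ we have

$$(e^{\Gamma\tau}uu')'=e^{\Gamma\tau}(u'^2-ku^2)>0. \tag{A8}$$

If $uu'\le0$ at $\tau_e$, then $|u|$ would decrease on $[\tau_*,\tau_e]$. This contradicts $|u(\tau_*)|<\eta$ and proves (a). Part (b) follows because the exit is transversal and the zeros of $u$ are simple.

In (c), $u$ has $m$ zeros before $\tau_*$, and $u'(\tau_*)=0$. By Eq. (A8) it has no further zero before the exit. The ratio $z=u'/u$ starts at $0$ and satisfies

$$z'=-k-\Gamma z-z^2\ge\nu/8\quad\text{whenever }0\le z\le\lambda/2 .$$

So $z\ge\lambda/2$ from time $\tau_*+4\lambda/\nu$ until the exit. Also $|u(\tau_*)|=R(\tau_*)\ge\eta e^{-C\tau_*}$. Hence $\tau_e\le\tau_*+4\lambda/\nu+2C\tau_*/\lambda$, which is at most $T_0/\varepsilon$ for a constant $T_0$. ∎

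### 5. The return map

When $T(g)<\infty$, put $\chi=(-1)^{N(g)}=\operatorname{sgn}u(\tau_e)$ and

$$P(g)(y)=h\big(x(\tau_e)+\chi y,\ \tau_e\big).$$

The map $P$ is continuous by Lemma 2(b). Equation (3) is invariant under translation and reflection. If $P(g)\in L$, the motion after $\tau_e$ is therefore a copy of the launch from $P(g)$.

**Lemma 3.** *Let $E_{-1}=K+c$ and $E_{+1}=-D$. For each $\rho'\in(0,\rho)$ there is $T'$ such that, whenever $T'\le T(g)<\infty$,*

$$P(g)\in L_{\rho'},\qquad|x(\tau_e)-\ell|\le2\xi+C\rho,$$

*and*

$$K-\mathcal K(P(g))=e^{-T}\big[E_\chi+O(\rho+e^{-T})\big]+o(1). \tag{A9}$$

*Proof.* Put $\delta=e^{-T}$. By Eqs. (A2), (A5) and (A7),

$$\|h(\cdot,\tau_e)-\delta g-(1-\delta)W(\cdot-a)\|\le B\varepsilon\int_0^{\tau_e}e^{-\varepsilon(\tau_e-s)}|x(s)-a|\,ds=o(1). \tag{A10}$$

Let $\xi'=\chi\,(x(\tau_e)-a)$. We claim that $\xi'\to\xi$ along any sequence of launches with $T\to\infty$ and $(\varepsilon,\gamma)\to(0,\gamma_0)$.

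To see this, consider $\chi\,(x(\tau_e+s)-a)$ for $s\le0$. On bounded intervals of $s$ the field changes by $o(1)$. By Eqs. (3), (A7) and (A10), every subsequence has a further subsequence that converges locally in $C^1$ to a solution $y$ of $y''+\gamma_0y'+W'(y)=0$. This limit satisfies

$$|y(s)|\le(\eta/\lambda)e^{\lambda s},\qquad|y'(s)|\le\eta e^{\lambda s},\qquad y'(0)=\eta .$$

Thus $y$ is a time shift of $\pm q$. Its speed first reaches $\eta$ at $s=0$, and its velocity is positive there. Hence $y=q$ and $y(0)=\xi$, which proves the claim.

We have $\|g(a+\chi\,\cdot)-W(\ell+\chi\,\cdot)\|=O(\rho)$. Equation (A10) therefore gives $P(g)=(W+\psi)(\xi'+\cdot)$, where, in norm,

$$\psi=\delta\,[W(\ell+\chi\,\cdot)-W+O(\rho)]+o(1).$$

Together with the claim and $x(\tau_e)=a+\chi\xi'$, this proves the first two assertions.

The critical point of $W+\psi$ near $\ell$ is $\ell-\psi'(\ell)/K+O(\|\psi\|^2)$. Translation does not change the curvature at that point, so

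$$\mathcal K(P(g))=K+\psi''(\ell)-\frac{W'''(\ell)}K\psi'(\ell)+O(\|\psi\|^2).$$

For $\chi=-1$, the first two derivatives of $W(\ell+\chi\,\cdot)-W$ at $\ell$ are $0$ and $-c-K$. For $\chi=+1$, they are $W'(2\ell)$ and $W''(2\ell)-K$. Substitution gives Eq. (A9). ∎

### 6. Realizing every sequence

We use both signs $\chi$ if $D<0$, and only $\chi=-1$ otherwise. Let $E_{\min}$ and $E_{\max}$ be the least and greatest of the corresponding values $E_\chi$. Both are positive.

Fix $\rho$ small, then $\rho'$ small, and then $T_1>\max(T_0,T')$ large. Put

$$w=\tfrac18E_{\min}e^{-T_1},\qquad I=[K-2w,\,K-w],\qquad I'=[K-3w,\,K-w/2].$$

The choices are made so that:

* $2\xi+C\rho\le\alpha$ in Lemma 3;
* the bracket in Eq. (A9) lies in $[E_{\min}/2,\,2E_{\max}]$ for $T\ge T_1$;
* $K-2w>\gamma_0^2/4$;
* $s\,g/\mathcal K(g)\in L$ for all $g\in L_{\rho'}$ and $s\in I$.

The last condition can be met because $s/\mathcal K(g)=1+O(\rho'+w)$.

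Define $T_2>T_1$ by $2E_{\max}e^{-T_2}=w/4$. For the signs in use, Eq. (A9) gives

$$\mathcal K(P(g))<\min I'\ \text{ if }T=T_1,\qquad\mathcal K(P(g))>\max I'\ \text{ if }T=T_2. \tag{A11}$$

The function $\Phi$ is strictly increasing on $I$. Choose $A_1$ and $A_2$ with

$$\Phi(\min I)<\pi A_1/\gamma_0<\pi A_2/\gamma_0<\Phi(\max I).$$

Since $\varepsilon\beta=1/\gamma$, Eq. (A6) shows that, for all $n\in\mathcal N$,

$$\theta_*>(n+\tfrac12)\pi\ \text{ if }\mathcal K=\max I,\qquad\theta_*<(n-\tfrac12)\pi\ \text{ if }\mathcal K=\min I. \tag{A12}$$

From here on $(\varepsilon,\gamma)$ is fixed.

For $n\in\mathcal N$, let $\Sigma_n=\{g\in L:|\theta_*-n\pi|\le\pi/2\}$ and $U_n=\{g\in\Sigma_n:T<\infty,\ N=n\}$. Define

$$\begin{aligned}
\Omega_n&=\{g\in U_n:T_1\le T\le T_2\},\\
\Omega_n^{\rm early}&=\{\theta_*\ge(n+\tfrac12)\pi\}\cup\{g\in U_n:T\le T_1\},\\
\Omega_n^{\rm late}&=\{\theta_*\le(n-\tfrac12)\pi\}\cup\big(\Sigma_n\setminus\{g\in U_n:T<T_2\}\big).
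\end{aligned}$$

These three sets cover $L$, and they are closed by Lemma 2(b). By Lemma 2(c), points with $\theta_*=(n+\frac12)\pi$ lie in $U_n$ and have $T<T_1$, while points with $\theta_*=(n-\frac12)\pi$ lie outside $U_n$. Hence the early and late sets are disjoint. They meet $\Omega_n$ only where $T=T_1$ and $T=T_2$, respectively.

Let $\Pi_I$ denote the nearest-point projection onto an interval $I$. By Eq. (A11), the function

$$\Psi_n=\begin{cases}\min I'&\text{on }\Omega_n^{\rm early},\\ \Pi_{I'}\circ\mathcal K\circ P&\text{on }\Omega_n,\\ \max I'&\text{on }\Omega_n^{\rm late}\end{cases}$$

is well defined and continuous on $L$.

Dugundji's theorem [19] extends any continuous map from a closed subset of a metric space into a convex subset of a locally convex space. It gives a continuous $P_n:L\to L_{\rho'}$ that equals $P$ on $\Omega_n$.

*Periodic sequences.* Let $(n_j)$ have period $p$, and take indices modulo $p$. Define a continuous self-map of $(L\times I)^p$ by

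$$g_j\mapsto\frac{s_j\,P_{n_{j-1}}(g_{j-1})}{\mathcal K(P_{n_{j-1}}(g_{j-1}))},\qquad s_j\mapsto\Pi_I\big(s_j+\Psi_{n_j}(g_j)-s_{j+1}\big).$$

The domain is compact and convex, so the Schauder–Tychonoff theorem gives a fixed point. Multiplying a field by a positive constant preserves its critical points. Hence $\mathcal K(g_j)=s_j$ at the fixed point.

Suppose that $s_j=\max I$. By Eq. (A12), $\Psi_{n_j}(g_j)=\min I'<s_{j+1}$, so the map would strictly decrease $s_j$. In the same way $s_j\ne\min I$. Thus $s_j$ is interior to $I$, and $\Psi_{n_j}(g_j)=s_{j+1}$.

This value is interior to $I'$. Therefore $g_j\in\Omega_{n_j}$ and $\mathcal K(P(g_j))=s_{j+1}$. All the scaling factors equal one, and

$$g_j\in\Omega_{n_j},\qquad g_{j+1}=P(g_j)\qquad\text{for all }j. \tag{A13}$$

*Arbitrary sequences.* Approximate $(n_j)$ by periodic sequences that agree with it on $|j|\le m$, and let $m\to\infty$. The sets $\Omega_n$ are compact and $P$ is continuous on them. A diagonal subsequence therefore converges to a solution of Eq. (A13).

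Joining the launches gives a solution of Eq. (3) on $\mathbb R$ with $h$ and $u$ bounded. Sending the initial time in Eq. (A2) to $-\infty$ shows that $h$ is the memory integral of Eq. (1). Take the $t_j$ to be the launch times. Properties 1 and 2 hold by the definition of $\Omega_n$, and property 3 holds by Lemma 3. If $(g_j)$ has period $p$, then $v$ repeats after $p$ or $2p$ steps.

### 7. Entropy

The orbits (A13), over all symbol sequences, form a compact set. At each launch $uu'>0$, by Lemma 2(a). So there is $r_0\in(0,1)$ such that $|u|$ is strictly increasing within time $r_0$ of any launch.

We claim that there is $\vartheta>0$ with the following property. Suppose that two of the constructed solutions have launches at times $\tau_0$ and $\tilde\tau_0$, with $|\tau_0-\tilde\tau_0|\le r_0$. Suppose also that $|u-\tilde u|\le\vartheta$ on $[\tau_0-1,\ \tau_0+T_2/\varepsilon+1]$. Then these two steps carry the same symbol, and the next launches are again at most $r_0$ apart.

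If not, compactness gives limits of counterexamples whose velocities coincide on the interval. Their launch times coincide, because $|u|=\eta$ at both and $|u|$ is strictly increasing between them. The symbol and the exit time are determined by $u$, so these coincide as well. By Lemma 2(b), the approximating pairs eventually have equal symbols and exit times less than $r_0$ apart. This contradiction proves the claim.

By induction, two solutions launched at $\tau=0$ with different words $(n_0,\dots,n_{m-1})$ differ by more than $\vartheta$ somewhere in $[-1,\ mT_2/\varepsilon+1]$. We obtain $(\#\mathcal N)^m$ orbits that are uniformly separated over a $t$-interval of length $mT_2+2\varepsilon$. Letting $m\to\infty$ gives the entropy bound and completes the proof of Theorem 2. ∎

## APPENDIX B: PROOF OF THEOREM 3 FOR THE BESSEL WAVE FORM

Let $\ell_1<m_1<\ell_2<m_2<\cdots$ be the positive zeros of $J_1$. The $\ell_j$ are the minima of $J_0$ and the $m_j$ are its maxima. We use the following standard facts [20]: $m_j-\ell_j>\pi$, $\ell_j<2\pi j$, and the values $J_0(m_j)$ are positive and decreasing.

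### 1. Where the separatrix ends

While $q$ is increasing, write $q'=p(q)$. The energy $p^2/2+J_0(q)$ equals $1-\gamma_0\int_0^qp$.

Suppose that $q$ increases monotonically to $m_j$, in finite or infinite time. On $(\ell_i,m_i)$ with $i\le j$, we have $dp/dq=-\gamma_0-J_0'/p\le-\gamma_0$. Hence $p\ge\gamma_0(m_i-q)$ there, and each such interval costs more than $\gamma_0^2\pi^2/2$ of energy. The energy at $m_j$ is positive, so

$$\gamma_0^{-2}>j\pi^2/2. \tag{B1}$$

Under the same supposition, the energy exceeds $0.3$ on $(0,m_1)$, because $J_0(m_1)=0.3001\ldots$. So $p>\sqrt{0.6}$ between the first two zeros of $J_0$, which are more than $3.11$ apart. This gives $3.11\sqrt{0.6}\,\gamma_0<0.7$, and hence

$$\gamma_0^{-2}>11. \tag{B2}$$

By Eq. (B1), $q$ passes only finitely many maxima. Either it converges monotonically to a critical point, or it first turns at a point of some $(\ell_j,m_j)$. In the second case its energy is below both neighboring maxima, and it converges to $\ell_j$. By Eq. (B2), the limit is $\ell_1$ whenever $\gamma_0^{-2}\le11$.

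For each $j$, at most one value of $\gamma_0$ gives the limit $m_j$. Suppose that $\gamma_1<\gamma_2$ both did, with speeds $p_1$ and $p_2$. The unstable eigenvalue at $0$ decreases with the damping, so $p_1>p_2$ near $0$. At a first crossing we would have $(p_1-p_2)'=\gamma_2-\gamma_1>0$, which is impossible. Thus $p_1>p_2$ on $(0,m_j)$. However, the modulus of the stable eigenvalue at $m_j$ increases with the damping, so $p_2>p_1$ near $m_j$. This is a contradiction.

Let $\mathcal X$ be the set of values $\gamma_0^{-2}$ for which the limit is a maximum. By Eqs. (B1) and (B2), it lies in $(11,\infty)$ and has no finite accumulation point.

### 2. The trough is underdamped

If the limit is $\ell_1$, admissibility is exactly the condition $\gamma_0^{-2}>\mu_*$. For the other troughs, define

$$F(x)=x\,(J_0^2+J_1^2)-J_0J_1 .$$

Then $F'=J_0J_1/x$ and $F\ge(x-\frac12)(J_0^2+J_1^2)$, so $|F'|\le F/[x(2x-1)]$ for $x\ge3$. Also $F\to2/\pi$ as $x\to\infty$. Integration gives

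$$\frac56\le\frac\pi2F(x)\le\frac65\qquad(x\ge3). \tag{B3}$$

At $\ell=\ell_j$ we have $K=|J_0(\ell)|$ and $F(\ell)=\ell K^2$. Hence $K^2>5/(6\pi^2j)$. If the limit is $\ell_j$ with $j\ge2$, then $q$ has passed $m_{j-1}$, and Eq. (B1) gives

$$\gamma_0^2<\frac2{\pi^2(j-1)}<\frac1{\sqrt j}<4K .$$

So $\gamma_0$ is admissible.

### 3. The sign of $D$

Bessel's equation gives $J_0'''(\ell)=-K/\ell$ and $J_0''(x)=-J_0(x)+J_1(x)/x$. Equation (6) becomes

$$D=-K-\Big[J_0(2\ell)+\frac{J_1(2\ell)}{2\ell}\Big].$$

By the Cauchy–Schwarz inequality, Eq. (B3) and $\ell>3$,

$$\Big[J_0(2\ell)+\frac{J_1(2\ell)}{2\ell}\Big]^2\le\Big(1+\frac1{4\ell^2}\Big)\frac{F(2\ell)}{2\ell-\frac12}\le\frac{37}{36}\cdot\frac{36}{25}\cdot\frac{\ell K^2}{2\ell-\frac12}\le\frac{222}{275}K^2 .$$

Thus $D<0$ at every trough. ∎

## DATA AVAILABILITY

No data were generated, and no simulations were performed.
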